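\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,hyperref}

\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\I{\mathrm{i}}
\def\tr{\operatorname{tr}}

\begin{document}

\baselineskip=15pt
\centerline{\LARGE\textbf{Fay's identity and nonabelian}}
\vspace{0.3cm}
\centerline{\LARGE\textbf{elliptic Poisson structures}}

\vskip1cm
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\noindent{\bf Abstract.} Odesskii and Sokolov attached a nonabelian Poisson
structure on $\C P^{n-1}$ to an elliptic curve and a pair of coprime integers
$1\leq k<n$. We give a short self-contained proof of their theorem which treats
all $k$ at once. The coefficients of the bracket are the finite parts of the
Kronecker function at torsion points. Away from these points the relation we
need is Fay's three-term identity. The poles at these points are multiplied by
the two nonabelian Euler sums, so they disappear on the projective space.

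\tableofcontents

\section{Introduction}

A quadratic nonabelian bracket in the variables $x_i$, $i\in\Z/n\Z$, is an
expression
\begin{equation}\label{quad}
\nu(f,g)=\tr\Big(\sum_{i,j,p,q} r_{i,j}^{p,q}\,
\frac{\partial f}{\partial x_i}\,x_p\,\frac{\partial g}{\partial x_j}\,x_q\Big),
\end{equation}
where $f,g$ are linear combinations of cyclic words and
$\frac{\partial}{\partial x_i}$ are the cyclic derivatives of Kontsevich
\cite{kon}. The general theory of such brackets was developed in
\cite{CB,VdB}. If the tensor $r$ is a skew-symmetric solution of the constant
associative Yang--Baxter equation, then (\ref{quad}) satisfies the Jacobi
identity, see \cite{sch,ors1}.

Less is required on the noncommutative projective space. Functions on it depend
only on the ratios $x_j^{-1}x_i$ and obey two Euler identities
\begin{equation}\label{euler}
\sum_i x_i\frac{\partial f}{\partial x_i}=0,\qquad
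\sum_i \frac{\partial f}{\partial x_i}\,x_i=0.
\end{equation}
Odesskii and Sokolov \cite{os} found tensors $r$, built from theta constants,
for which the Jacobi identity holds on these functions. Their brackets are
nonabelian analogs of the Feigin--Odesskii brackets $q_{n,k}(\tau)$
\cite{fo,od}.

The proof in \cite{os}, which is the only one known to us, looks for
coefficients that express the Jacobiator through the sums (\ref{euler}). For
$k=1$ these are obtained from generating functions and an identity from
\cite[Appendix A]{od}. For $k>1$ the argument is given in outline.\footnote{We
refer throughout to the arXiv text of \cite{os}.} It uses theta functions of
several variables attached to the continued fraction of $n/k$, and a further
identity from \cite[Appendix B]{od}.

Can one avoid looking for these coefficients? We write the Jacobiator as a sum
of products of two cubic expressions $U$ and $W$. Then we replace the theta
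constants in $U$ and $W$ by values of the Kronecker function at points close to
torsion points. The resulting sum is zero term by term, by Fay's identity. The
polar parts of $U$ and $W$ are multiples of the sums (\ref{euler}). Hence on the
projective space each factor is regular, and we can return to the torsion
points. The only analytic tool is the residue theorem for one elliptic function
of one variable. No result of \cite{os} or \cite{od} is assumed.

Several ingredients come from earlier work. Fay's identity \cite{fay} and its
proof by residues are classical; the form for the Kronecker function is
discussed in \cite{mat}. The closest source of ideas is Polishchuk's paper
\cite{pol}. There the associative Yang--Baxter equation with two spectral
parameters arises as a cyclic sum of pairings of two triple products, and
elliptic solutions are constructed. The classical Yang--Baxter equation is
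obtained there by projecting away scalar matrices and sending one parameter to
zero. Hua and Polishchuk \cite[Section 2.1]{hp} expressed the commutative
bracket $q_{n,k}$ as a triple Massey product, defined on covectors that satisfy
the commutative Euler identity. Our $U$ and $W$ are elementary counterparts of
these triple products. Double brackets whose generators depend on spectral
parameters were studied in \cite{ors2}. Expanding the associative Yang--Baxter
equation in its parameters is a standard device in integrable systems, see for
example \cite{loz}. Our contribution is the observation that the two identities
(\ref{euler}) remove the poles in both parameters from $U$ and $W$ separately,
so that no expansion of their product is needed.

Section 2 contains the definitions and the formula for the Jacobiator. The
theorem is stated in Section 3.2 and proved in Section 3.3.

\section{Nonabelian brackets on $\C P^{n-1}$}

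\subsection{Recollection of definitions}

Unless stated otherwise, indices run over $\Z/n\Z$. Let
$\hat A=\C\langle x_i^{\pm1}\rangle$ be the algebra of noncommutative Laurent
polynomials, let $\hat F=\hat A/[\hat A,\hat A]$, and let $\tr:\hat A\to\hat F$
be the projection. The pairing $\tr(yz)$ on $\hat A$ is nondegenerate, as one
sees by taking the coefficient of the empty word. A derivation $D$ of $\hat A$
is determined by the elements $D(x_i)$, which are arbitrary, and it acts on
$\hat F$.

{\bf Definition 1.} The partial derivatives
$f_i=\frac{\partial f}{\partial x_i}\in\hat A$ of $f\in\hat F$ are the elements
such that
\begin{equation}\label{der}
Df=\tr\sum_i f_i\,D(x_i)\qquad\text{for every derivation } D.
\end{equation}
They exist by the Leibniz rule and the cyclic invariance of $\tr$, and they are
unique by nondegeneracy.

The $l$-th affine chart is the free algebra $A_l\subset\hat A$ generated by
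$u_{i,l}=x_l^{-1}x_i$, $i\ne l$. Let $B$ be the algebra generated by the
$u_{i,l}^{\pm1}$. It does not depend on $l$. It consists of the elements of
$\hat A$ fixed by the substitution $x_i\mapsto ax_i$, where $a$ is a new
noncommuting variable. Elements of $\tr(B)$ are called homogeneous. The maps
$$A_l/[A_l,A_l]\to B/[B,B]\to\hat F$$
are injective. Indeed, cyclically reduced words in the free generators
$x_l,u_{i,l}$, taken up to rotation, form a basis of $\hat F$, and subsets of
this basis give bases of the other two spaces.

{\bf Definition 2} (\cite{CB,os}). A nonabelian Poisson structure on an algebra
$R$ is a Lie bracket on $R/[R,R]$ such that each map $\{f,\cdot\}$ is induced by
a derivation of $R$. A nonabelian Poisson structure on $\C P^{n-1}$ consists of
such structures on all the $A_l$ which agree under the changes of coordinates
$u_{i,l'}=u_{l',l}^{-1}u_{i,l}$.

The structures below will be restrictions of a single structure on $B$, so they
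agree automatically.

{\bf Lemma 1.} Every homogeneous $f$ satisfies (\ref{euler}).

{\bf Proof.} Let $y\in\hat A$. The derivation $x_i\mapsto yx_i$ kills all
$x_j^{-1}x_i$, and therefore it kills $f$. The derivation $x_i\mapsto x_iy$
differs from it by an inner derivation, which acts on $\hat F$ by zero, so it
kills $f$ too. By (\ref{der}) we have
$\tr(y\sum x_if_i)=\tr(y\sum f_ix_i)=0$ for all $y$. $\square$

\subsection{Quadratic brackets}

Let $\gamma:(\Z/n\Z)^2\to\C$ be any function with
$\gamma(-a,-b)=-\gamma(a,b)$. Consider the bracket
\begin{equation}\label{nu}
\nu(f,g)=\tr\sum_{i+j=p+q}\gamma(i-p,\,p-j)\,f_i\,x_p\,g_j\,x_q
\end{equation}
on $\hat F$ and the cubic expressions
\begin{equation}\label{UW}
\begin{aligned}
U_s(f,g)&=\sum_{i-p+j=s}\gamma(i-p,\,p-j)\,f_i\,x_p\,g_j,\\
W_s(h)&=\sum_{p-i+q=s}\gamma(i-q,\,i-p)\,x_p\,h_i\,x_q.
\end{aligned}
\end{equation}
The exchange $(f,i,p)\leftrightarrow(g,j,q)$ rotates the word in (\ref{nu}) and
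changes the sign of its coefficient. So $\nu$ is antisymmetric. Rotating the
word so that $x_q$, $x_p$, $g_j$ or $f_i$, respectively, comes last, we get four
forms of the same sum:
\begin{equation}\label{four}
\begin{aligned}
\nu(f,g)&=\tr\sum_sU_s(f,g)\,x_s=-\tr\sum_sU_s(g,f)\,x_s\\
&=\tr\sum_sW_s(f)\,g_s=-\tr\sum_sW_s(g)\,f_s.
\end{aligned}
\end{equation}
The third form shows that $\nu(f,\cdot)$ is induced by the derivation $D_f$
with $D_f(x_s)=W_s(f)$.

{\bf Lemma 2.} Let $R$ be $A_l$ or $B$, and let $f\in\tr(R)$. Then
$D_f(R)\subset R$.

{\bf Proof.} Write $u_j=x_l^{-1}x_j$. For any derivation $D$ we have
\begin{equation}\label{Du}
D(u_j)=x_l^{-1}D(x_j)-x_l^{-1}D(x_l)\,u_j.
\end{equation}
Hence $Df$ is a sum of terms $\tr(y\,x_l^{-1}D(x_i))$ with $y\in R$ independent
of $D$. This means that $f_i\in Rx_l^{-1}$. Since $x_p=x_lu_p$, we obtain
$W_s(f)\in x_lR$. Now (\ref{Du}) gives $D_f(u_j)\in R$. $\square$

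Thus $\nu$ restricts to $B$ and to every chart, and only the Jacobi identity is
in question. The next lemma is a factorized form of the usual expression for
the Jacobiator (cf. \cite{VdB,ors1,os}). We write $\sum_{\rm cyc}$ for the sum
over the cyclic permutations of $f,g,h$.

{\bf Lemma 3.} For all $f,g,h\in\hat F$ we have
$$\sum_{\rm cyc}\nu(h,\nu(f,g))=J(f,g,h)-J(g,f,h),$$
where
\begin{equation}\label{J}
J(f,g,h)=\sum_{\rm cyc}\,\tr\sum_sU_s(f,g)\,W_s(h).
\end{equation}

{\bf Proof.} For derivations $D,E$ put $S_f(D,E)=\tr\sum_sD(f_s)E(x_s)$. By
(\ref{der}),
$$D(Ef)=S_f(D,E)+\tr\sum_sf_s\,D(E(x_s)).$$
Antisymmetrize this in $D,E$ and compare with (\ref{der}) for the derivation
$[D,E]$. We find $S_f(D,E)=S_f(E,D)$.

Now apply $D_h$ to (\ref{nu}) by the Leibniz rule. It acts on one of the factors
$x_q,x_p,g_j,f_i$, and we use the corresponding rotation from (\ref{four}):
$$\nu(h,\nu(f,g))=\tr\sum_s\big(U_s(f,g)-U_s(g,f)\big)W_s(h)
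+S_g(D_h,D_f)-S_f(D_h,D_g).$$
The terms with $S$ cancel in the cyclic sum because $S$ is symmetric. $\square$

\section{Elliptic brackets on $\C P^{n-1}$}

\subsection{Recollection of theta functions}

We write $\I=\sqrt{-1}$. Let ${\rm Im}\,\tau>0$. The function
$$\theta(z)=\sum_{\alpha\in\Z}(-1)^\alpha
e^{2\pi\I\left(\alpha z+\frac{\alpha(\alpha-1)}{2}\tau\right)}$$
is entire, its zeros are simple and form the lattice $\Z+\tau\Z$, and
\begin{equation}\label{th}
\theta(z+1)=\theta(z),\qquad
\theta(z+\tau)=\theta(-z)=-e^{-2\pi\I z}\theta(z),
\end{equation}
see \cite[Chapter I]{mum}. The theta functions with characteristics are
normalized in \cite{os} by
$$\theta_\alpha(z)=
e^{\pi\I\left((2\alpha-n)z-\frac{\alpha}{n}+\frac{\alpha(\alpha-n)}{n}\tau\right)}
\prod_{j=0}^{n-1}\theta\Big(z+\frac jn+\frac\alpha n\tau\Big).$$
They can all be expressed through one function. Put
$$\omega=\frac\tau n,\qquad \Lambda=\frac1n\Z+\tau\Z,\qquad
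\vartheta(z)=e^{\pi\I n(z^2/\tau-z)}\prod_{j=0}^{n-1}\theta\Big(z+\frac jn\Big).$$
The zeros of $\vartheta$ are simple and form the lattice $\Lambda$. From
(\ref{th}) and $\prod_j(-e^{-2\pi\I(z+j/n)})=-e^{-2\pi\I nz}$ we get
\begin{equation}\label{vt}
\vartheta(z+\tau)=\vartheta(-z)=-\vartheta(z),\qquad
\vartheta\Big(z+\frac1n\Big)=-e^{\pi\I(2z+1/n)/\tau}\,\vartheta(z).
\end{equation}
Comparing the exponents in the two definitions gives
$\theta_\alpha(z)=e^{-\pi\I(nz^2/\tau+\alpha/n)}\vartheta(z+\alpha\omega)$. In
particular, $\theta_\alpha$ depends only on $\alpha$ modulo $n$, and
\begin{equation}\label{const}
\theta_\alpha(0)=e^{-\pi\I\alpha/n}\,\vartheta(\alpha\omega),\qquad
\theta'_\alpha(0)=e^{-\pi\I\alpha/n}\,\vartheta'(\alpha\omega).
\end{equation}

The Kronecker function of the lattice $\Lambda$ is
$$\Phi(\xi,\eta)=
\frac{\vartheta'(0)\,\vartheta(\xi+\eta)}{\vartheta(\xi)\,\vartheta(\eta)}.$$
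It is symmetric, and by (\ref{vt})
\begin{equation}\label{Phi}
\begin{gathered}
\Phi(-\xi,-\eta)=-\Phi(\xi,\eta),\qquad \Phi(\xi,\eta+\tau)=\Phi(\xi,\eta),\\
\Phi\Big(\xi,\eta+\frac1n\Big)=e^{2\pi\I\xi/\tau}\,\Phi(\xi,\eta).
\end{gathered}
\end{equation}
For $\xi\notin\Lambda$ the function $\Phi(\xi,\cdot)$ is holomorphic outside
$\Lambda$ and has a simple pole with residue $1$ at zero.

\subsection{The Odesskii--Sokolov bracket}

Let $1\leq k<n$ be coprime. The bracket introduced in \cite[Section 4.2]{os} is
\begin{equation}\label{ell}
\nu(f,g)=\tr\Big(\sum_{i,j,r}c_{i-j,r}\,\frac{\partial f}{\partial x_i}\,
x_{i-r}\,\frac{\partial g}{\partial x_j}\,x_{j+r}\Big),
\end{equation}
where $c_{0,0}=0$,
$$c_{i,0}=\frac{\theta'_i(0)}{\theta_i(0)},\qquad
c_{i,i}=\frac{\theta'_{ki}(0)}{\theta_{ki}(0)}\qquad (i\ne0),$$
$$c_{i,r}=\frac{\theta'_0(0)\,\theta_{i+r(k-1)}(0)}
{\theta_{kr}(0)\,\theta_{i-r}(0)}\qquad (r\ne0,i).$$
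It has the form (\ref{nu}) with $\gamma(a,b)=c_{a+b,a}$.

{\bf Theorem} (Odesskii--Sokolov). For all $\tau$ with ${\rm Im}\,\tau>0$ and
all coprime $1\leq k<n$, the bracket (\ref{ell}) is a nonabelian Poisson
structure on $B$ and on each chart $A_l$. Hence it is a nonabelian Poisson
structure on $\C P^{n-1}$.

{\bf Remark 1.} We shall prove that $J(f,g,h)=0$ using only the relations
(\ref{euler}) and the cyclic invariance of the trace. So the argument also
applies when $f_i,g_i,h_i$ are independent symbols subject to these relations.
It therefore shows that the Schouten square of $\nu$ vanishes modulo
(\ref{euler}), which is the form of the result obtained in \cite{os}.

\subsection{Proof of the theorem}

The index $m$ below runs over $\Z/3\Z$.

{\bf Lemma 4 (Fay's identity).} Let $\xi_m,\eta_m\in\C\setminus\Lambda$ and
$\sum\xi_m=\sum\eta_m=0$. Then
\begin{equation}\label{fay}
\sum_m\Phi(\xi_m,\eta_m)\,\Phi(\xi_{m+2},-\eta_{m+1})=0.
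\end{equation}

{\bf Proof.} Write $\eta_m=w_{m+1}-w_m$. The points $w_m$ are distinct modulo
$\Lambda$. By (\ref{Phi}) the product $\prod_m\Phi(\xi_m,z-w_m)$ is a
$\Lambda$-periodic function of $z$. Modulo $\Lambda$ it has at most simple poles
at the $w_m$ and no other poles. Its residue at $w_{m+1}$ is the $m$-th term of
(\ref{fay}), and the residues of an elliptic function add up to zero. $\square$

For $a,b\in\Z/n\Z$ define
$$\Gamma(a,b;\xi,\eta)=\Phi(ka\omega+\xi,\;b\omega+\eta).$$
This makes sense because $\Phi$ has period $\tau=n\omega$ in each argument. Let
$\delta_a$ be $1$ if $a=0$ in $\Z/n\Z$, and $0$ otherwise.

{\bf Lemma 5.} The function
\begin{equation}\label{pole}
\Gamma(a,b;\xi,\eta)-\frac{\delta_a}{\xi}-\frac{\delta_b}{\eta}
\end{equation}
is holomorphic near $\xi=\eta=0$, and its value there is
$\gamma(a,b)=c_{a+b,a}$.

{\bf Proof.} We have $b\omega\in\Lambda$ only for $b=0$. Since $k$ and $n$ are
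coprime, $ka\omega\in\Lambda$ only for $a=0$.

If $a,b\ne0$, then $\Gamma$ is holomorphic near the origin, and by
(\ref{const})
$$\Phi(ka\omega,b\omega)=
\frac{\theta_0'(0)\,\theta_{ka+b}(0)}{\theta_{ka}(0)\,\theta_b(0)}=c_{a+b,a}.$$

If $a=0$ and $b\ne0$, then, since $\vartheta$ is odd,
$$\Gamma=\frac{\vartheta'(0)}{\vartheta(\xi)}\cdot
\frac{\vartheta(b\omega+\eta+\xi)}{\vartheta(b\omega+\eta)}
=\frac1\xi+\frac{\vartheta'(b\omega+\eta)}{\vartheta(b\omega+\eta)}+O(\xi).$$
The value of (\ref{pole}) at the origin is
$\theta_b'(0)/\theta_b(0)=c_{b,0}$. By the symmetry of $\Phi$, for $a\ne0$ and
$b=0$ the value is $\theta_{ka}'(0)/\theta_{ka}(0)=c_{a,a}$.

If $a=b=0$, then $\xi\eta\,\Phi(\xi,\eta)-\xi-\eta$ is holomorphic near the
origin and vanishes on both axes. So (\ref{pole}) is holomorphic. It is odd, so
its value at the origin is $0=c_{0,0}$. $\square$

By (\ref{Phi}), the function (\ref{pole}) changes sign when $a,b,\xi,\eta$ all
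do. Thus $\gamma(-a,-b)=-\gamma(a,b)$ and Section 2.2 applies. By Lemmas 2 and 3
it remains to show that $J(f,g,h)=0$ for all homogeneous $f,g,h$.

Define $U_s(f,g;\xi,\eta)$ and $W_s(h;\xi,\eta)$ by the formulas (\ref{UW}) with
$\Gamma(\cdot,\cdot\,;\xi,\eta)$ in place of $\gamma$. These functions take
values in a fixed finite-dimensional subspace of $\hat A$. By Lemma 5 their
polar parts at the origin are, respectively,
$$\frac1\xi\Big(\sum_if_ix_i\Big)g_s+\frac1\eta\,f_s\Big(\sum_jx_jg_j\Big)
\qquad\text{and}\qquad
\frac1\xi\,x_s\Big(\sum_ih_ix_i\Big)+\frac1\eta\Big(\sum_ix_ih_i\Big)x_s.$$
Both are zero by Lemma 1. Therefore
\begin{equation}\label{lim}
U_s(f,g;\xi,\eta)\to U_s(f,g),\qquad W_s(h;\xi,\eta)\to W_s(h)
\qquad\text{as }(\xi,\eta)\to(0,0).
\end{equation}

Rename $f,g,h$ as $f^1,f^2,f^3$. Take small nonzero numbers $\xi_m,\eta_m$ with
$\sum\xi_m=\sum\eta_m=0$ and consider
\begin{equation}\label{Jdef}
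\sum_m\tr\sum_sU_s(f^m,f^{m+1};\xi_m,\eta_m)\;
W_s(f^{m+2};\xi_{m+2},-\eta_{m+1}).
\end{equation}
Each of the three summands is a linear combination of the same traces
$$\tr\big(f^1_{i_1}x_{p_1}f^2_{i_2}x_{p_2}f^3_{i_3}x_{p_3}\big),\qquad
i_1+i_2+i_3=p_1+p_2+p_3.$$
Put $a_m=i_m-p_m$ and $b_m=p_m-i_{m+1}$. By (\ref{UW}), the total coefficient of
this trace in (\ref{Jdef}) is
\begin{equation}\label{coef}
\sum_m\Gamma(a_m,b_m;\xi_m,\eta_m)\;
\Gamma(a_{m+2},-b_{m+1};\xi_{m+2},-\eta_{m+1}).
\end{equation}
Since $\sum a_m=\sum b_m=0$ in $\Z/n\Z$, we can represent the $a_m$ by integers
with sum zero, and likewise the $b_m$. Then (\ref{coef}) is the left hand side
of (\ref{fay}) at the points $ka_m\omega+\xi_m$ and $b_m\omega+\eta_m$. Hence
(\ref{Jdef}) is zero. Let all $\xi_m,\eta_m$ tend to zero. By (\ref{lim}) the
limit of (\ref{Jdef}) is $J(f,g,h)$, and so $J(f,g,h)=0$. $\square$

\subsection{Example}

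The following computation shows why the limit is taken in $U$ and $W$, and not
in the separate coefficients (\ref{coef}). It is not used in the proof.

{\bf Example 1.} Let $n=3$ and $k=1$. By (\ref{vt}) we have
$\vartheta(2\omega)=\vartheta(\omega)$, so the odd function $\gamma$ is
determined by
$$\gamma(1,0)=\gamma(0,1)=\lambda=\frac{\vartheta'(\omega)}{\vartheta(\omega)},
\qquad \gamma(1,1)=\frac{\vartheta'(0)}{\vartheta(\omega)},\qquad
\gamma(1,-1)=0.$$
The word $f_0x_2g_2x_1h_1x_0$ has $a_m=1$ and $b_m=0$ for all $m$. Its
coefficient in (\ref{J}) is $3\lambda^2$. This is nonzero for generic $\tau$,
because $\lambda\to-\pi\I$ as ${\rm Im}\,\tau\to\infty$. Its coefficient in
(\ref{Jdef}), on the other hand, is identically zero. The two facts are
consistent because the word contains the products $x_2g_2$ and $x_1h_1$ and,
cyclically, $x_0f_0$. These are single terms of Euler sums, and the poles cancel
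only in the full sums.

\section{Conclusion and outlook}

The proof uses three properties of the family $\Gamma$: it is odd, the sums
(\ref{coef}) vanish, and its polar part is $\delta_a/\xi+\delta_b/\eta$. The
number $k$ enters only through the automorphism $a\mapsto ka$ of $\Z/n\Z$. This
is why no continued fractions or theta functions of several variables appear.

In \cite{os} the problem is raised of constructing nonabelian Poisson structures
on more general moduli spaces of bundles with parabolic structure group on an
elliptic curve. We have not addressed it here. A natural first step would be to
look for solutions of the associative Yang--Baxter equation whose polar parts
are annihilated by the analogs of (\ref{euler}) on those spaces.

\end{document}
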